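\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Dimension Formula for Liminf Sets\\
in Simultaneous Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an infinite set $\cQ\subset\N$, consider the points of $\R^n$ which have
infinitely many rational approximations of order $\tau$, all but finitely many of
them with denominator in $\cQ$. Adiceam determined the Hausdorff dimension of this
set for $\tau>2+1/n$. A short and elementary proof of his formula is given. It
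applies whenever $\tau>1+1/n$, which is the exact range in which the formula holds
for every $\cQ$.
\end{abstract}

\section{Introduction and statement of the result}

Fix an integer $n\ge1$ and a real number $\tau>1$, and write $|\cdot|$ for the
supremum norm. To a set $\cQ$ of positive integers one associates the limsup set
\[
W_{\tau,n}(\cQ):=\left\{\bm x\in\R^n \;:\; |\bm x-\bm p/q|<q^{-\tau}
\text{ for infinitely many }(\bm p,q)\in\Z^n\times\cQ\right\}
\]
and the exponent of convergence
\[
\nu(\cQ):=\inf\Big\{\nu>0\;:\;\sum_{q\in\cQ}q^{-\nu}<\infty\Big\}\in[0,1].
\]
If $\cQ$ is infinite and $\tau>1+\nu(\cQ)/n$, then $W_{\tau,n}(\cQ)$ has Hausdorff
dimension $(n+\nu(\cQ))/\tau$. This theorem of Borosh and Fraenkel~\cite{BF}
extends the work of Jarn\'{\i}k~\cite{Ja} and Besicovitch~\cite{Be} on the case
$\cQ=\N$.

Forbidding the denominators outside $\cQ$, with finitely many exceptions, leads to
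the liminf set
\[
W^*_{\tau,n}(\cQ):=W_{\tau,n}(\cQ)\setminus W_{\tau,n}(\N\setminus\cQ).
\]
Sets of this type were studied under a divisibility hypothesis on the denominators
by Adiceam~\cite{Ad1} and, for $n=1$ and $\tau>2$, by Wang, Wen and
Wu~\cite{WWW}. Arbitrary infinite sets $\cQ$ were treated by Adiceam
in~\cite{Ad2}, whose main theorem is the case $\tau>2+1/n$ of the following
statement.

\begin{thm}\label{main}
For every infinite set $\cQ\subset\N$, every $n\ge1$ and every $\tau>1+1/n$,
\[
\dim W^*_{\tau,n}(\cQ)=\frac{n+\nu(\cQ)}{\tau}.
\]
\end{thm}

In particular, there is no phase transition at $\tau=2+1/n$, a possibility raised
in~\cite{Ad2}. Section~\ref{sec:sharp} shows that the hypothesis $\tau>1+1/n$
cannot be weakened.

The proof in~\cite{Ad2} passes to a regular subset of $\cQ$, counts the hypercubes
which miss all those of intermediate denominator, extracts a well separated family
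of them, and estimates a measure on the resulting Cantor set. The case
$\nu(\cQ)=0$ is handled separately. These steps are not needed here. The idea is
that the neighbourhoods of the forbidden rationals and the members of a
hypothetical small cover of $W^*_{\tau,n}(\cQ)$ are obstacles of the same kind. A
single overlap estimate shows that a random point near a rational with denominator
in $\cQ$ is unlikely to hit either of them. Compactness then gives a point of
$W^*_{\tau,n}(\cQ)$ outside the cover. None of the theorems quoted above is used.

Several ingredients come from earlier work. Lemma~\ref{sieve} is Legendre's sieve,
and Lemma~\ref{overlap} is a form of the overlap estimate of Duffin and
Schaeffer~\cite{DS} (see also Gallagher~\cite{Ga}). Related counts appear
in~\cite{Ad2}. Persson and Reeve~\cite{PR} bound the dimension of a limsup set by
means of weakly convergent measures of bounded energy, and parts (i) and (iii) of
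Proposition~\ref{estimates} are hypotheses of their type. Arguing directly against
a given cover is an old method; see Eriksson-Bique~\cite{EB} for a recent use. On
the arithmetic side, the closest work is that of He, Li and Wang~\cite{HLW} on
exact approximation. They also use hypercubes placed slightly off the rationals and
count the forbidden hypercubes on average, in their case with prime denominators
and within a Cantor construction.

\paragraph{Notation}
All the sets above are invariant under $\Z^n$ and are regarded from now on as
subsets of $\T^n=\R^n/\Z^n$.
\begin{itemize}
\item $x\ll y$, $y\gg x$ and $x=O(y)$ mean that $|x|\le cy$ for a constant $c>0$.
\item $\#S$ is the cardinality of $S$, and $\PP$ denotes probability.
\item $\|\bm x\|$ is the distance from $\bm x$ to $\Z^n$ in the supremum norm.
Balls in $\T^n$ refer to this distance.
\item $\lambda_n$ is Lebesgue measure on $\T^n$, and $\mathcal H^t$ is
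$t$--dimensional Hausdorff measure.
\item A \emph{box} is a product of $n$ arcs of $\T$, with or without endpoints. An
\emph{elementary set} is a finite union of boxes. Elementary sets form an algebra,
and each is a finite disjoint union of boxes.
\item $\Lambda_q$ is the subgroup $\{\bm p/q:\bm p\in\Z^n\}$ of $\T^n$, and
$\Lambda_q^*$ is the set of those $\bm p/q$ for which every $p_i$ is coprime to
$q$. It consists of $\varphi(q)^n$ points, each of order exactly $q$.
\item $A_q$ is the union of the $q^n$ open balls of radius $q^{-\tau}$ centred on
$\Lambda_q$. Thus $W_{\tau,n}(\cQ)$ is the set of points lying in $A_q$ for
infinitely many $q\in\cQ$.
\end{itemize}

\section{Auxiliary lemmas}

\subsection{On the distribution of rational points}

The only arithmetic facts quoted in the proof of Theorem~\ref{main} are the
standard bounds for the divisor function and for Euler's function
\cite[Theorems 315 and 327]{HW}: for each fixed $\epsilon>0$,
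\begin{equation}\label{standard}
d(q)\ll q^{\epsilon}\qquad\text{and}\qquad\varphi(q)\gg q^{1-\epsilon}.
\end{equation}

\begin{lem}\label{sieve}
Uniformly over all $q\in\N$ and all boxes $B=I_1\times\dots\times I_n$,
\[
\frac{\#(\Lambda_q^*\cap B)}{\varphi(q)^n}
=\prod_{i=1}^n\left(\lambda_1(I_i)+O(q^{-1/2})\right).
\]
\end{lem}

\begin{proof}
Let $I$ be an arc and let $e$ divide $q$. The number of residues $p$ modulo $q$
with $e\mid p$ and $p/q\in I$ differs from $\lambda_1(I)q/e$ by at most $1$. By
inclusion--exclusion, $I$ contains $\varphi(q)\lambda_1(I)+O(d(q))$ reduced
fractions with denominator $q$. Apply this in each coordinate and
use~\eqref{standard}.
\end{proof}

\begin{lem}\label{overlap}
Let $\rho,C>0$, and let $\bm w$ be a random point of $\T^n$ such that
$\|\bm w\|\le\rho$, with density at most $C\rho^{-n}$. Then, for all $q,s\in\N$ and
$r>0$,
\[
\sum_{\substack{\bm a\in\Lambda_q,\ \bm b\in\Lambda_s\\ \bm a\ne\bm b}}
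\PP\left(\|\bm a-\bm b+\bm w\|<r\right)\ll(qsr)^n,
\]
with a constant depending only on $n$ and $C$.
\end{lem}

\begin{proof}
Each term is $\ll\min(1,r/\rho)^n$, and it vanishes unless
$\|\bm a-\bm b\|\le\delta:=r+\rho$. Let $\ell=\operatorname{lcm}(q,s)$. The map
$(\bm a,\bm b)\mapsto\bm a-\bm b$ is a homomorphism from
$\Lambda_q\times\Lambda_s$ onto $\Lambda_\ell$, so it takes each value
$(qs/\ell)^n$ times. The number of \emph{non-zero} $\bm z\in\Lambda_\ell$ with
$\|\bm z\|\le\delta$ is $0$ if $\ell\delta<1$, and at most
$(2\ell\delta+1)^n\le(3\ell\delta)^n$ otherwise. Hence at most $(3qs\delta)^n$
terms are non-zero. Since $\delta\min(1,r/\rho)\le2r$, the lemma follows.
\end{proof}

\subsection{Avoiding a family of open sets}

\begin{lem}\label{avoid}
Let $(\mu_k)_{k\ge1}$ be absolutely continuous probability measures on $\T^n$ such
that $\mu_k(B)\to\lambda_n(B)$ for every box $B$. Let $E_k$ be closed elementary
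sets with $\mu_k(E_k)=1$, and let $(U_i)_{i\ge1}$ be open elementary sets with
\[
\sum_{i\ge1}\,\sup_k\mu_k(U_i)<1.
\]
Then some point lies in $E_k$ for infinitely many $k$ and in none of the $U_i$.
\end{lem}

\begin{proof}
Put $c_i=\sup_k\mu_k(U_i)$. The convergence on boxes extends to elementary sets.
Hence $\lambda_n(U_i)\le c_i$, and the compact set
$F:=\T^n\setminus\bigcup_iU_i$ satisfies $\lambda_n(F)>0$.

Let $K$ be an elementary set with $\lambda_n(K\cap F)>0$. For $\lambda_n$ and for
every $\mu_k$, the measure of $K\cap F$ differs by at most $\sum_{i>m}c_i$ from
that of the elementary set $K\setminus\bigcup_{i\le m}U_i$. Letting $k$ and then
$m$ tend to infinity gives
\[
\mu_k(K\cap E_k\cap F)=\mu_k(K\cap F)\longrightarrow\lambda_n(K\cap F)>0.
\]
By absolute continuity, $\lambda_n(K\cap E_k\cap F)>0$ for all large $k$, so the
argument can be repeated with $K\cap E_k$ in place of $K$.

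Starting from $K=\T^n$, one obtains $k_1<k_2<\cdots$ such that the nested compact
sets $F\cap E_{k_1}\cap\dots\cap E_{k_m}$ are all non-empty. Any point of their
intersection has the required properties.
\end{proof}

\section{Proof of the main Theorem}

Let $\cQ$ be infinite and let $\tau>1+1/n$. Write $\nu=\nu(\cQ)$ and
$W^*=W^*_{\tau,n}(\cQ)$.

\subsection{The upper bound}

For every $M$, the balls making up the sets $A_q$ with $q\in\cQ$ and $q\ge M$ cover
$W^*$. If $t>(n+\nu)/\tau$, then $\sum_{q\in\cQ}q^n(2q^{-\tau})^t$ converges, so
that $\mathcal H^t(W^*)=0$. Thus $\dim W^*\le(n+\nu)/\tau$.

\subsection{The lower bound}

Let $0<t<(n+\nu)/\tau$. It suffices to show that $\mathcal H^t(W^*)>0$. Since
$\tau>1+1/n$, one can fix $\sigma$ and $\theta$ such that
\begin{equation}\label{exponents}
t<\sigma<\frac{n+\nu}{\tau}\le\frac{n+1}{\tau}<\theta<n.
\end{equation}
Implied constants below depend only on $n,\tau,\nu,\sigma$ and $\theta$.

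\subsubsection{A random point near the rationals with denominator in $\cQ$}

For $N$ of the form $(3/2)^k$ with $k\ge2$ an integer, set
\[
\cQ_N:=\cQ\cap[N,3N/2)\qquad\text{and}\qquad
P_N:=\bigcup_{q\in\cQ_N}\Lambda_q^*,
\]
the union being disjoint. Infinitely many such $N$ satisfy
\begin{equation}\label{many}
\#P_N\ge N^{\tau\sigma}.
\end{equation}
Indeed, choose $\epsilon>0$ with $\beta:=\tau\sigma-n+2\epsilon<\nu$. As
$q^{n-\epsilon}\ll\varphi(q)^n$, one has
$\sum_{q\in\cQ_N}q^{-\beta}\ll N^{-\tau\sigma-\epsilon}\,\#P_N$. If~\eqref{many}
failed for all large $N$, then $\sum_{q\in\cQ}q^{-\beta}$ would converge. This is
impossible because $\beta<\nu$ and $\cQ$ is infinite. From now on, $N$ runs only
through the values satisfying~\eqref{many}.

Choose $\bm a\in P_N$ and
\[
\bm u\in D_N:=\left[(2N)^{-\tau},(3N/2)^{-\tau}\right]^n
\]
uniformly and independently, and let $\mu_N$ be the law of $\bm X:=\bm a+\bm u$.
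This measure is absolutely continuous and gives full mass to the closed elementary
set $E_N:=P_N+D_N$. The hypercube $D_N$ is chosen so that
\begin{equation}\label{shift}
(2q)^{-\tau}\le\|\bm u\|<q^{-\tau}\qquad\text{for all }q\in\cQ_N.
\end{equation}
In particular, $E_N\subset\bigcup_{q\in\cQ_N}A_q$. Let $\bm X'=\bm a'+\bm u'$ be an
independent copy of $\bm X$.

\begin{prop}\label{estimates}
The following hold, with implied constants independent of $N$:
\begin{itemize}
\item[(i)] $\mu_N(B)\to\lambda_n(B)$ as $N\to\infty$, for every box $B$;
\item[(ii)] $\mu_N(A_s)\ll s^{n-\tau\theta}$ for every $s\in\N\setminus\cQ$;
\item[(iii)] $\PP(\|\bm X-\bm X'\|<r)\ll r^{\sigma}$ for every $r\in(0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
In (ii) put $r:=s^{-\tau}$, so that the claim reads $\mu_N(A_s)\ll s^nr^\theta$.

Condition on $\bm u$ and on the order $q$ of $\bm a$, and apply Lemma~\ref{sieve}
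to the box $B-\bm u$. This proves (i). It also shows that every ball of radius
$r\ge N^{-1/2}$ has $\mu_N$--measure $\ll r^n$, which gives (ii) and (iii) for such
$r$.

Assume now that $r<N^{-1/2}$. By~\eqref{standard}, the ratio
$L:=(\#P_N)^{-1}\sum_{q\in\cQ_N}q^n$ satisfies $1\le L\ll N^{(n-\theta)/4}$, whence
\begin{equation}\label{loss}
Lr^n\le L^2r^n\ll r^\theta.
\end{equation}
Put $\rho:=N^{-\tau}$. The side length of $D_N$ is a fixed multiple of $\rho$, so
both $\bm u$ and $\bm u-\bm u'$ have density $\ll\rho^{-n}$. Both also have norm at
most $\rho$, and Lemma~\ref{overlap} applies to them.

For (ii), start from
\[
\mu_N(A_s)\le\frac1{\#P_N}\sum_{q\in\cQ_N}\;
\sum_{\bm a\in\Lambda_q^*,\ \bm b\in\Lambda_s}
\PP\left(\|\bm a-\bm b+\bm u\|<r\right).
\]
The terms with $\bm a=\bm b$ vanish. Indeed, in such a term the order $q$ of
$\bm a$ divides $s$, and $s\ne q$ because $s\notin\cQ$. Thus $s\ge2q$, and
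$\|\bm u\|\ge r$ by~\eqref{shift}. Lemma~\ref{overlap} and~\eqref{loss} therefore
give $\mu_N(A_s)\ll Ls^nr^n\ll s^nr^\theta$.

For (iii), write $\bm X-\bm X'=\bm a-\bm a'+(\bm u-\bm u')$. By Lemma~\ref{overlap}
and~\eqref{loss}, the event $\bm a\ne\bm a'$ contributes
\[
\ll\frac1{(\#P_N)^2}\sum_{q,q'\in\cQ_N}(qq'r)^n=L^2r^n\ll r^\theta\le r^\sigma.
\]
By~\eqref{many} and since $0<\sigma<n$, the event $\bm a=\bm a'$ contributes
\[
\frac{\PP(\|\bm u-\bm u'\|<r)}{\#P_N}\ll\rho^\sigma\min(1,r/\rho)^n\le r^\sigma.
\qedhere
\]
\end{proof}

\subsubsection{Completion of the proof}

Suppose that $\mathcal H^t(W^*)=0$, and let $J$ be a large integer. Then $W^*$ can
be covered by countably many open balls whose radii $r_i$ are integer powers of $2$
and satisfy $\sum_ir_i^t\le2^{-Jt}$. Each radius is therefore $2^{-j}$ for some
$j\ge J$, and at most $2^{jt}$ of the balls have radius $2^{-j}$. Let $V_j$ be the
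union of these balls, an open elementary set.

Split $V_j$ into at most $2^{jt}$ disjoint Borel sets $S$, each contained in one of
its balls. The Cauchy--Schwarz inequality and Proposition~\ref{estimates}(iii) give
\[
\mu_N(V_j)^2\le2^{jt}\sum_S\mu_N(S)^2
\le2^{jt}\,\PP\left(\|\bm X-\bm X'\|<2^{1-j}\right)\ll2^{-j(\sigma-t)}.
\]
Together with Proposition~\ref{estimates}(ii), this yields
\[
\sum_{s\ge J,\ s\notin\cQ}\sup_N\mu_N(A_s)+\sum_{j\ge J}\sup_N\mu_N(V_j)
\ll\sum_{s\ge J}s^{n-\tau\theta}+\sum_{j\ge J}2^{-j(\sigma-t)/2},
\]
with a constant independent of $J$ and of the cover. Both series on the right
converge by~\eqref{exponents}, so the left--hand side is less than $1$ if $J$ is
large enough.

By Proposition~\ref{estimates}(i) and Lemma~\ref{avoid}, there is then a point
$\bm x$ which lies in infinitely many $E_N$, in no $A_s$ with $s\ge J$ and
$s\notin\cQ$, and in no $V_j$. The first two properties show that $\bm x\in W^*$.
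The third contradicts the fact that the $V_j$ cover $W^*$. Hence
$\mathcal H^t(W^*)>0$, and Theorem~\ref{main} is proved.\qed

\section{The range of $\tau$ in the main Theorem}\label{sec:sharp}

\begin{prop}\label{sharp}
Let $1<\tau\le1+1/n$ and $g:=2^{n+3}$. If
$\cQ\subset\bigcup_{j\ge0}[g^j,2g^j)$, then $W^*_{\tau,n}(\cQ)=\emptyset$.
\end{prop}

\begin{proof}
Let $\bm x\in\T^n$. One has to find infinitely many $s\notin\cQ$ with
$\bm x\in A_s$, that is, with $\|s\bm x\|<s^{1-\tau}$. If $\bm x$ is rational, take
the multiples of its order lying in the gaps $[2g^j,g^{j+1})$.

Otherwise, let $j\ge0$ and $T:=g^{j+1}/2$. Dirichlet's theorem provides an integer
$1\le q\le T$ with $\|q\bm x\|<T^{-1/n}$. If $q\notin\cQ$, put $s:=q$. If
$q\in\cQ$, then $q<2g^j=T/2^{n+1}$; put $s:=2q$, which lies in a gap. In both cases
$s\notin\cQ$ and
\[
\|s\bm x\|<\min\left(s^{-1/n},\,2T^{-1/n}\right).
\]
The first bound gives $\bm x\in A_s$. Since $\bm x$ is not rational, the second
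shows that infinitely many distinct $s$ arise as $j\to\infty$.
\end{proof}

For any $\nu\in[0,1]$, choosing $\lfloor g^{j\nu}\rfloor$ integers from each
interval $[g^j,2g^j)$ gives such a set $\cQ$ with $\nu(\cQ)=\nu$. The threshold
$1+1/n$ in Theorem~\ref{main} is therefore optimal for each value of the exponent
of convergence.

\end{document}
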